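\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Obs}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}

\title{An Elementary Proof of the Null-Controllability of a Heat and Damped Beam Interaction System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Badra, Dard\'e and Zongo used Carleman estimates to prove that the heat equation in a periodic channel, coupled with a damped beam on one wall, is null-controllable in any time $T$ and for any damping $\alpha>0$, with cost $Ce^{C/T}$. We give a short proof of this theorem which uses no Carleman estimate and no earlier controllability result. Its ingredients are one multiplier identity, Duhamel's formula, Lagrange interpolation and a telescoping sum. It yields the cost $\exp\big(C(\alpha+\alpha^{-1})(1+T^{-1})\big)$, whereas the previous bound was doubly exponential in the damping parameter.
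\end{abstract}

\tableofcontents

\section{Introduction and main results}

A viscous fluid flowing along an elastic wall, such as blood in an artery, is commonly described by the Navier--Stokes equations coupled with a damped beam equation. The controllability of this model was studied by Buffe and Takahashi \cite{BT23,BT25}. This article concerns the linear model of Badra, Dard\'e and Zongo \cite{BDZ}, in which the fluid velocity is a scalar solution of the heat equation. Our purpose is to give an elementary proof of their controllability theorem.

We keep the notation of \cite{BDZ}:
\[
\I=\R/2\pi\Z,\qquad \Omega=\I\times(0,1),\qquad \Gamma_0=\I\times\{0\},\qquad \Gamma_1=\I\times\{1\}.
\]
The beam occupies $\Gamma_1$, where $\partial_n=\partial_{x_2}$, and functions on $\Gamma_1$ are regarded as functions of $x_1\in\I$. We use the norm $\|\eta\|_{H^2(\I)}^2=\int_\I(|\partial_{x_1}^2\eta|^2+|\eta|^2)$.

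\subsection{Control problem}

Fix non-empty open sets $\omega\subset\Omega$ and $J\subset\I$. Given a damping parameter $\alpha>0$, the fluid velocity $w$ and the beam displacement $\zeta$ are driven by two controls $g$ and $h$:
\begin{equation}\label{control}
\begin{cases}
\partial_tw-\Delta w=\mathbf 1_\omega g&\text{in }(0,T)\times\Omega,\\
w=0&\text{on }(0,T)\times\Gamma_0,\\
w=\partial_t\zeta&\text{on }(0,T)\times\Gamma_1,\\
\partial_t^2\zeta-\alpha\partial_{x_1}^2\partial_t\zeta+\alpha\partial_t\zeta+\partial_{x_1}^4\zeta+\zeta=-\partial_nw+\mathbf 1_Jh&\text{in }(0,T)\times\I,\\
(w,\zeta,\partial_t\zeta)(0)=(w_0,\zeta_0,\zeta_1).
\end{cases}
\end{equation}
This system is well posed in $\HH=L^2(\Omega)\times H^2(\I)\times L^2(\I)$, see Section \ref{sec:setting}.

\begin{definition}
System \eqref{control} is \emph{null-controllable at time $T$ with cost $C_T$} if every $(w_0,\zeta_0,\zeta_1)\in\HH$ can be steered to $(w,\zeta,\partial_t\zeta)(T)=0$ by controls satisfying
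\[
\|g\|_{L^2((0,T)\times\omega)}+\|h\|_{L^2((0,T)\times J)}
\le C_T\big(\|w_0\|_{L^2(\Omega)}+\|\zeta_0\|_{H^2(\I)}+\|\zeta_1\|_{L^2(\I)}\big).
\]
\end{definition}

The damping enters our estimates only through the number
\[
\gamma=\alpha+\alpha^{-1}\ge2.
\]

\begin{theorem}\label{thm:control}
There is $C>0$, depending only on $\omega$ and $J$, such that for all $T>0$ and $\alpha>0$, system \eqref{control} is null-controllable at time $T$ with cost $C_T=e^{C\gamma(1+1/T)}$.
\end{theorem}

\begin{remark}
For fixed $\alpha$ the cost has the form $Ce^{C/T}$, which is \cite[Theorem 1.2]{BDZ}. The quantitative version \cite[Remark 1.3 and Theorem 4.1]{BDZ} has the constant
\[
C\exp\big(e^{C\Lambda}(1+1/T)\big),\qquad \Lambda=\max(\alpha^{-2},\alpha^{2/3})\ge1.
\]
Since $\gamma\le2\Lambda^{3/2}$, our bound implies this one and removes one exponential from it.
\end{remark}

We argue by duality. Up to a change of sign of the displacement, the adjoint of \eqref{control} is the same system without controls, which we consider for all $t>0$ with initial data in $\HH$:
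\begin{equation}\label{adjoint}
\begin{cases}
\partial_tu-\Delta u=0&\text{in }\Omega,\\
u=0\ \text{ on }\Gamma_0,\qquad u=\partial_t\eta&\text{on }\Gamma_1,\\
\partial_t^2\eta-\alpha\partial_{x_1}^2\partial_t\eta+\alpha\partial_t\eta+\partial_{x_1}^4\eta+\eta=-\partial_nu&\text{in }\I.
\end{cases}
\end{equation}
We write $v=\partial_t\eta$. The kinetic energy, the total energy and the observed quantity are
\begin{gather*}
V(t)=\|u(t)\|_{L^2(\Omega)}^2+\|v(t)\|_{L^2(\I)}^2,\qquad
E(t)=V(t)+\|\eta(t)\|_{H^2(\I)}^2,\\
\Obs(t)=\|u(t)\|_{L^2(\omega)}^2+\|v(t)\|_{L^2(J)}^2.
\end{gather*}

\begin{definition}
System \eqref{adjoint} is \emph{observable at time $T$ with constant $K_T$} if all its solutions satisfy $E(T)\le K_T^2\int_0^T\Obs$.
\end{definition}

The next theorem contains \cite[Theorems 1.5 and 4.1]{BDZ}.

\begin{theorem}\label{thm:obs}
There is $C>0$, depending only on $\omega$ and $J$, such that for all $T>0$ and $\alpha>0$, system \eqref{adjoint} is observable at time $T$ with constant $K_T=e^{C\gamma(1+1/T)}$.
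\end{theorem}

\subsection{Approximate observability for the coupled system}

In place of a Carleman estimate we use an observability inequality with a remainder. It involves a free frequency threshold $N$.

\begin{theorem}\label{thm:approx}
There is $c_0\ge1$, depending only on $\omega$ and $J$, such that for all $\alpha>0$, all $\tau\in(0,1]$ and all real $N\ge\gamma/\tau$, every solution of \eqref{adjoint} satisfies
\begin{equation}\label{approx}
E(3\tau)\le e^{c_0N}\Big(\int_0^{3\tau}\Obs+e^{-N^2\tau/(8\gamma)}E(0)\Big).
\end{equation}
\end{theorem}

The idea is to estimate the three unknowns one after the other, in the order $v$, $u$, $\eta$. After a time $\tau$, the velocity $v$ is very close to a trigonometric polynomial of degree at most $N$, so its values on $J$ control it on the whole beam. Now $v$ is the boundary value of $u$. Hence $u$ solves a heat equation with boundary data that are already estimated, and its values on $\omega$ control it in the same way. Finally, the two velocities control $\eta$ by equipartition of energy. No step requires absorbing a coupling term, so no condition on $\alpha$ arises.

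\subsection{Further results -- Energy estimates for the damped beam}

The beam equation is used through two estimates, which come from a single differential inequality. Let $v_k$, $k\in\Z$, be the coefficients of $v$ in the orthonormal basis $e_k(x_1)=(2\pi)^{-1/2}e^{ikx_1}$.

\begin{proposition}\label{prop:beam}
For all $\alpha>0$, $t\ge0$, $N>0$ and $\tau\in(0,1]$, every solution of \eqref{adjoint} satisfies
\begin{align}
\sum_{|k|>N}|v_k(t)|^2&\le2e^{-N^2t/(8\gamma)}E(0),\label{decay}\\
E(t+\tau)&\le\Big(\frac{5\gamma}{\tau}\Big)^3\int_t^{t+\tau}V.\label{equi}
\end{align}
\end{proposition}

\subsection{Scientific context}

Apart from the improved dependence on $\alpha$, Theorems \ref{thm:control} and \ref{thm:obs} are due to Badra, Dard\'e and Zongo \cite{BDZ}. Their proof establishes a Carleman estimate for the fourth-order beam operator, extending the work of Mitra \cite{Mitra} for $\alpha=1$. It combines this with a Carleman estimate for the heat equation with boundary terms, and then uses analyticity of the semigroup and maximal regularity to replace the observation of $\eta$ by that of $\partial_t\eta$. None of these steps is needed here. On the other hand, our proof uses the invariance of \eqref{adjoint} under translations in $x_1$, and it does not give the Carleman estimates of \cite{BDZ}, which also allow source terms.

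For the Navier--Stokes and beam system with $\alpha=1$, Buffe and Takahashi obtained local null-controllability with controls on both components \cite{BT23}, and then with one scalar control in the fluid \cite{BT25}. The second paper is the closest to ours in method. It combines a Fourier decomposition in $x_1$, decay of the high frequencies and the strategy of Lebeau and Robbiano \cite{LR}, and it treats the low frequencies by Carleman inequalities. We follow the same general scheme. Our contribution is to notice that, for \eqref{adjoint}, observing the beam velocity allows the unknowns to be estimated successively and by elementary means. For damped beams and plates without a fluid, frequency splitting was used by Edward and Tebou \cite{ET} and by Miller \cite{Miller06}.

The individual tools are known. The telescoping argument of Section \ref{sec:obs} is Miller's direct form of the Lebeau--Robbiano method \cite{Miller10}; see \cite{Marbach} for a recent exposition of such iterations. Inequality \eqref{turan} is a classical inequality of Tur\'an--Remez type, see \cite{Nazarov}. Perturbing the energy by testing the fluid equation with an extension of the displacement, as we do for each frequency in Section \ref{sec:beam}, is a device used by Chueshov \cite{Chueshov} and by Chueshov and Ryzhkova \cite{CR} for fluid--plate systems. We prove all of these in the form that we need.

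\medskip

Section \ref{sec:setting} contains the well-posedness and the duality argument. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, and Theorems \ref{thm:obs} and \ref{thm:control} in Section \ref{sec:obs}. Section \ref{sec:beam}, which relies only on Section \ref{sec:setting}, proves Proposition \ref{prop:beam}.

\section{Functional setting}\label{sec:setting}

Let $A_1=\partial_{x_1}^4+1$ and $A_2=\alpha(1-\partial_{x_1}^2)$. As in \cite{BDZ}, we define an operator on the real Hilbert space $\HH$ by
\begin{gather*}
\mathcal D(\A)=\big\{(u,\eta,v)\in H^2(\Omega)\times H^4(\I)\times H^2(\I):\ u|_{\Gamma_0}=0,\ u|_{\Gamma_1}=v\big\},\\
\A(u,\eta,v)=\big(\Delta u,\ v,\ -A_1\eta-A_2v-\partial_nu|_{\Gamma_1}\big).
\end{gather*}
We also use the isometric involution $S(u,\eta,v)=(u,-\eta,v)$, which preserves $\mathcal D(\A)$.

\begin{proposition}\label{prop:semigroup}
The operator $\A$ generates a contraction semigroup on $\HH$, and $\A^*=S\A S$.
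\end{proposition}

\begin{proof}
For $Y=(u,\eta,v)$ and $\tilde Y=(\tilde u,\tilde\eta,\tilde v)$ in $\mathcal D(\A)$, Green's formula gives
\[
(\A Y,\tilde Y)_\HH=-\int_\Omega\nabla u\cdot\nabla\tilde u-\alpha(v,\tilde v)_{H^1(\I)}+(v,\tilde\eta)_{H^2(\I)}-(\eta,\tilde v)_{H^2(\I)}.
\]
Thus $\A$ is dissipative and $S\A$ is symmetric. The equation $\A Y=(f_1,f_2,f_3)\in\HH$ is solved uniquely in three steps. First, $v=f_2$. Next, $u-x_2v\in H^2(\Omega)\cap H_0^1(\Omega)$ is the solution of $\Delta(u-x_2v)=f_1-x_2\partial_{x_1}^2v$. Last, $\eta=-A_1^{-1}(f_3+A_2v+\partial_nu|_{\Gamma_1})$. So $\A^{-1}$ exists and is bounded from $\HH$ to $H^2(\Omega)\times H^4(\I)\times H^2(\I)$. It follows that $\lambda-\A$ is onto for small $\lambda>0$, and the Lumer--Phillips theorem applies. Finally, $S\A$ is symmetric and onto, hence self-adjoint. This means that $\A^*S=S\A$.
\end{proof}

With $B(g,h)=(\mathbf 1_\omega g,0,\mathbf 1_Jh)$, the solution $Y=(w,\zeta,\partial_t\zeta)$ of \eqref{control} is
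\[
Y(t)=e^{t\A}Y_0+\int_0^te^{(t-\sigma)\A}B(g,h)(\sigma)\,d\sigma .
\]
The solutions of \eqref{adjoint} are $(u,\eta,v)(t)=e^{t\A}Y_0$. In particular $E(t)=\|e^{t\A}Y_0\|_\HH^2$ is non-increasing. By density, it suffices to prove our estimates on \eqref{adjoint} for $Y_0\in\mathcal D(\A)$. The solution is then $C^1$ with values in $\HH$ and continuous with values in $H^2(\Omega)\times H^4(\I)\times H^2(\I)$, which justifies all the computations below.

\begin{proposition}\label{prop:duality}
If \eqref{adjoint} is observable at time $T$ with constant $K_T$, then \eqref{control} is null-controllable at time $T$ with cost $\sqrt2K_T$.
\end{proposition}

\begin{proof}
This is the usual duality argument. For $Z\in\HH$, consider $\Phi Z=B^*e^{(T-\cdot)\A^*}Z$ in the space $\mathcal U=L^2(0,T;L^2(\omega)\times L^2(J))$. We have $e^{t\A^*}=Se^{t\A}S$ and $B^*(u,\eta,v)=(u|_\omega,v|_J)$, so observability for the datum $SZ$ reads $\|e^{T\A^*}Z\|_\HH\le K_T\|\Phi Z\|_{\mathcal U}$. The linear form $\Phi Z\mapsto-(Y_0,e^{T\A^*}Z)_\HH$ is therefore well defined on the range of $\Phi$, with norm at most $K_T\|Y_0\|_\HH$. By the Riesz theorem it is represented by some $(g,h)\in\mathcal U$ of norm at most $K_T\|Y_0\|_\HH$. For these controls, $(Y(T),Z)_\HH=0$ for every $Z$.
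\end{proof}

\section{Approximate observability for the coupled heat and damped beam system}\label{sec:approx}

\paragraph{Notation.}
The letter $C$ denotes positive constants which depend only on $\omega$ and $J$ and may change at each occurrence. We always have $N\ge1$, so constant factors and fixed powers of $N$ can be absorbed in $e^{CN}$. Let $s_n(x_2)=\sqrt2\sin(n\pi x_2)$ for $n\ge1$. We write $f_k$ for the coefficients of $f\in L^2(\I)$ in the basis $(e_k)$, and $\phi_{kn}$ for those of $\phi\in L^2(\Omega)$ in the orthonormal basis $(e_k(x_1)s_n(x_2))$.

\subsection{About trigonometric polynomials}

\begin{lemma}\label{lem:trig}
For all $N\ge1$, $f\in L^2(\I)$ and $\phi\in L^2(\Omega)$,
\begin{align}
\|f\|_{L^2(\I)}^2&\le e^{CN}\Big(\|f\|_{L^2(J)}^2+\sum_{|k|>N}|f_k|^2\Big),\label{spec1}\\
\|\phi\|_{L^2(\Omega)}^2&\le e^{CN}\Big(\|\phi\|_{L^2(\omega)}^2+\sum_{\max(|k|,n)>N}|\phi_{kn}|^2\Big).\label{spec2}
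\end{align}
\end{lemma}

\begin{proof}
Let $I=(x_0,x_0+\ell)$ with $0<\ell\le\pi$. We first show that every $p(x)=\sum_{|k|\le N}c_ke^{ikx}$ satisfies
\begin{equation}\label{turan}
\sup_\R|p|^2\le e^{C_\ell N}\int_I|p|^2,
\end{equation}
where $C_\ell$ depends only on $\ell$. Set $d=2\lfloor N\rfloor$ and $\delta=\ell/(d+1)$. Then $|p(x)|=|P(e^{ix})|$ for a polynomial $P$ of degree at most $d$. For $\sigma\in(x_0,x_0+\delta)$, the points $z_j=e^{i(\sigma+j\delta)}$, $0\le j\le d$, satisfy $|z_j-z_l|\ge2\delta|j-l|/\pi$ and $|e^{ix}-z_l|\le2$. Lagrange interpolation of $P$ at these points gives
\[
|p(x)|\le\sum_{j=0}^d\frac{(\pi/\delta)^d}{j!\,(d-j)!}\,|p(\sigma+j\delta)|
\le\Big(\frac{2\pi}{\ell}\Big)^de^{d+1}\sum_{j=0}^d|p(\sigma+j\delta)|,
\]
because $\binom dj\le2^d$ and $(d+1)^d/d!\le e^{d+1}$. The average of the last sum over $\sigma$ is $\frac{d+1}{\ell}\int_I|p|$. So \eqref{turan} follows from the Cauchy--Schwarz inequality.

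Now take $p=\sum_{|k|\le N}f_ke_k$ and $I\subset J$. By \eqref{turan},
\[
\|p\|_{L^2(\I)}^2\le e^{CN}\|p\|_{L^2(J)}^2\le2e^{CN}\big(\|f\|_{L^2(J)}^2+\|f-p\|_{L^2(\I)}^2\big).
\]
Adding $\|f-p\|_{L^2(\I)}^2=\sum_{|k|>N}|f_k|^2$ gives \eqref{spec1}. Similarly, $q=\sum_{\max(|k|,n)\le N}\phi_{kn}e_ks_n$ is a trigonometric polynomial of degree at most $N$ in each of the variables $x_1$ and $\pi x_2$. Choose a rectangle $I_1\times I_2\subset\omega$ and apply \eqref{turan} in each variable in turn. This gives $\sup|q|^2\le e^{CN}\int_{I_1\times I_2}|q|^2$, and \eqref{spec2} follows in the same way.
\end{proof}

\subsection{Estimate for the heat equation}

\begin{lemma}\label{lem:heat}
For all $N\ge1$ and $\tau\in(0,1]$, every solution of \eqref{adjoint} satisfies
\[
\int_{2\tau}^{3\tau}\sum_{\max(|k|,n)>N}|u_{kn}|^2\le2e^{-2N^2\tau}E(0)+\int_\tau^{3\tau}\|v\|_{L^2(\I)}^2.
\]
\end{lemma}

\begin{proof}
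Let $\lambda_{kn}=k^2+n^2\pi^2$. Testing the heat equation with $\overline{e_k}s_n$ and using the boundary conditions, we get $u_{kn}'+\lambda_{kn}u_{kn}=-s_n'(1)v_k$. Hence, for $t\ge\tau$,
\[
u_{kn}(t)=e^{-\lambda_{kn}(t-\tau)}u_{kn}(\tau)-s_n'(1)\int_\tau^te^{-\lambda_{kn}(t-\sigma)}v_k(\sigma)\,d\sigma.
\]
The last term is a convolution with a kernel of $L^1$ norm $\sqrt2n\pi/\lambda_{kn}\le\sqrt2/(n\pi)$. If $\max(|k|,n)>N$, then $\lambda_{kn}\ge N^2$, and Young's convolution inequality gives
\[
\int_{2\tau}^{3\tau}|u_{kn}|^2\le2\tau e^{-2N^2\tau}|u_{kn}(\tau)|^2+\frac4{n^2\pi^2}\int_\tau^{3\tau}|v_k|^2.
\]
We sum over these $(k,n)$, using $\|u(\tau)\|_{L^2(\Omega)}^2\le E(0)$ and $\sum_{n\ge1}4/(n\pi)^2=2/3$.
\end{proof}

\subsection{Estimate for the coupled system -- Proof of Theorem \ref{thm:approx}}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $R=\int_0^{3\tau}\Obs+e^{-N^2\tau/(8\gamma)}E(0)$, and note that $N\ge\gamma/\tau\ge2$. We apply \eqref{spec1} to $v(t)$, bound the high frequencies by \eqref{decay}, and integrate over $(\tau,3\tau)$:
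\[
\int_\tau^{3\tau}\|v\|_{L^2(\I)}^2\le e^{CN}R.
\]
Next we apply \eqref{spec2} to $u(t)$ and integrate over $(2\tau,3\tau)$. By Lemma \ref{lem:heat} and the bound on $v$,
\[
\int_{2\tau}^{3\tau}\|u\|_{L^2(\Omega)}^2
\le e^{CN}\Big(\int_{2\tau}^{3\tau}\Obs+2e^{-2N^2\tau}E(0)+\int_\tau^{3\tau}\|v\|_{L^2(\I)}^2\Big)\le e^{CN}R.
\]
Finally, \eqref{equi} and $\gamma/\tau\le N$ give $E(3\tau)\le(5N)^3\int_{2\tau}^{3\tau}V\le e^{CN}R$.
\end{proof}

\section{Observability inequality for the coupled system}\label{sec:obs}

\begin{proof}[Proof of Theorems \ref{thm:obs} and \ref{thm:control}]
Assume first that $T\le1$. For $j\ge0$, set
\[
t_j=2^{-j}T,\qquad \tau_j=t_j/6,\qquad N_j=24c_0\gamma/\tau_j.
\]
Then $t_j-t_{j+1}=3\tau_j$, $N_j\ge\gamma/\tau_j$ and $N_j^2\tau_j/(8\gamma)=3c_0N_j$. Applying \eqref{approx} with $t_{j+1}$ as initial time, we obtain
\[
E(t_j)\le e^{c_0N_j}\int_{t_{j+1}}^{t_j}\Obs+e^{-2c_0N_j}E(t_{j+1}).
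\]
We multiply by $e^{-2c_0N_j}$ and use $N_{j+1}=2N_j$:
\[
e^{-2c_0N_j}E(t_j)-e^{-2c_0N_{j+1}}E(t_{j+1})\le\int_{t_{j+1}}^{t_j}\Obs.
\]
Since $E$ is bounded and $N_j\to\infty$, summing over $j\ge0$ yields
\[
E(T)\le e^{2c_0N_0}\int_0^T\Obs=e^{288c_0^2\gamma/T}\int_0^T\Obs.
\]
If $T>1$, then $E(T)\le E(1)\le e^{288c_0^2\gamma}\int_0^T\Obs$. This proves Theorem \ref{thm:obs}. Theorem \ref{thm:control} follows by Proposition \ref{prop:duality}.
\end{proof}

\section{Energy estimates for the damped beam equation}\label{sec:beam}

It remains to prove Proposition \ref{prop:beam}. Fix $k\in\Z$ and set $a=1+k^2$ and $b=1+k^4$, so that $a^2\le2b$. We write $y=x_2$, and $\|\cdot\|$ for the norm of $L^2(0,1)$. The coefficients $u_k(t,y)$, $\eta_k(t)$, $v_k(t)$ of a solution of \eqref{adjoint} along $e_k$ satisfy
\begin{equation}\label{mode}
\begin{cases}
\partial_tu_k=\partial_y^2u_k-k^2u_k,\qquad u_k(t,0)=0,\qquad u_k(t,1)=v_k,\\
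\eta_k'=v_k,\qquad v_k'=-\alpha av_k-b\eta_k-\partial_yu_k(t,1).
\end{cases}
\end{equation}
Define
\[
V_k=\|u_k\|^2+|v_k|^2,\qquad E_k=V_k+b|\eta_k|^2,\qquad D_k=\|u_k\|^2+\alpha|v_k|^2.
\]
By Parseval's identity, $V=\sum_kV_k$ and $E=\sum_kE_k$. Integrating by parts in \eqref{mode}, we find
\begin{equation}\label{energy}
E_k'=-2\|\partial_yu_k\|^2-2k^2\|u_k\|^2-2\alpha a|v_k|^2\le-2aD_k,
\end{equation}
since $u_k(t,0)=0$ implies $\|u_k\|\le\|\partial_yu_k\|$.

\subsection{Computation of the cross term}

We introduce
\[
m_k=v_k+\int_0^1yu_k\,dy,\qquad F_k=\re(m_k\overline{\eta_k}).
\]
As $|m_k|\le|v_k|+\|u_k\|\le\sqrt{2V_k}$, we have
\begin{equation}\label{Fbound}
|F_k|\le\sqrt{2V_kE_k},\qquad a|F_k|\le2\sqrt{b|\eta_k|^2V_k}\le E_k.
\end{equation}
The weight $y$ is chosen so that the force exerted by the fluid cancels in $m_k'$. Indeed, $\int_0^1y\,\partial_y^2u_k\,dy=\partial_yu_k(t,1)-v_k$, and therefore
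\[
m_k'=-b\eta_k-r_k,\qquad r_k=(1+\alpha a)v_k+k^2\int_0^1yu_k\,dy.
\]
We have $|r_k|\le a(|v_k|+\alpha|v_k|+\|u_k\|)$, so $|r_k|^2/(2b)\le3V_k+3\alpha^2|v_k|^2$. Also $|m_kv_k|\le\frac32V_k$. Using $|r_k\eta_k|\le\frac b2|\eta_k|^2+|r_k|^2/(2b)$, we get
\[
F_k'=\re(m_k\overline{v_k})-b|\eta_k|^2-\re(r_k\overline{\eta_k})
\le-\frac b2|\eta_k|^2+\frac92V_k+3\alpha^2|v_k|^2.
\]
Since $\gamma D_k=\gamma\|u_k\|^2+(1+\alpha^2)|v_k|^2\ge V_k+\alpha^2|v_k|^2$, we conclude that
\begin{equation}\label{virial}
F_k'+\frac12E_k\le5V_k+3\alpha^2|v_k|^2\le6\gamma D_k.
\end{equation}

\subsection{Decay and equipartition -- Proof of Proposition \ref{prop:beam}}

\begin{proof}[Proof of \eqref{decay}]
Let $L_k=3\gamma E_k+aF_k$. By \eqref{Fbound}, $2\gamma E_k\le L_k\le4\gamma E_k$. By \eqref{energy} and \eqref{virial},
\[
L_k'\le-\frac a2E_k\le-\frac a{8\gamma}L_k.
\]
Hence $|v_k(t)|^2\le E_k(t)\le2e^{-(1+k^2)t/(8\gamma)}E_k(0)$, and we sum over $|k|>N$.
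\end{proof}

\begin{proof}[Proof of \eqref{equi}]
By translation in time, it suffices to treat the interval $(0,\tau)$. Let $\theta(t)=\sin(\pi t/\tau)$. We multiply \eqref{virial} by $\theta^2$, integrate by parts, and use $D_k\le\gamma V_k$:
\[
\frac12\int_0^\tau\theta^2E_k\le2\int_0^\tau\theta\theta'F_k+6\gamma^2\int_0^\tau V_k.
\]
By \eqref{Fbound}, $2|\theta\theta'F_k|\le\frac14\theta^2E_k+8|\theta'|^2V_k$. Since $E_k$ is non-increasing and $\int_0^\tau\theta^2=\tau/2$, it follows that
\[
\frac\tau8E_k(\tau)\le\frac14\int_0^\tau\theta^2E_k\le\Big(\frac{8\pi^2}{\tau^2}+6\gamma^2\Big)\int_0^\tau V_k.
\]
We sum over $k$. As $\gamma\ge2$ and $\tau\le1$, the resulting constant satisfies
\[
\frac{64\pi^2}{\tau^3}+\frac{48\gamma^2}{\tau}\le(8\pi^2+24)\frac{\gamma^3}{\tau^3}\le\Big(\frac{5\gamma}{\tau}\Big)^3.\qedhere
\]
\end{proof}

\end{document}
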